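\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\SNR}{\mathtt{SNR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The optimal rate of over-the-air optimization:\\ When are analog schemes optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
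We study $d$-dimensional stochastic convex optimization in which $K$ clients send their
subgradient estimates to a server through $N$ uses of an additive Gaussian channel with total
signal-to-noise ratio $\SNR$. For one client, we show that the channel slows convergence by a
factor of order $\sqrt{d/\min\{d,\log(1+\SNR)\}}$, for every $d$, $N$ and $\SNR$ until the error
reaches its trivial value. This closes the gap left by Jha, Mayekar and Tyagi. For many clients,
we show that the known lower bound, which is based on the capacity of the channel, is not tight.
Once $N$ exceeds an explicit threshold, the slowdown is of order $\sqrt{d/\kappa}$, where
\[
\kappa=\min\Big\{d,\ \SNR,\ \frac{\log(K+1+\SNR)}{\log(K+1)}\Big\}.
\]
The converse rests on a new bound for the Fisher information in a sum of independent signals.
The matching code has an exactly unbiased decoder, even for heavy-tailed gradients, and does not
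require smooth objectives. It follows that analog schemes are optimal up to constant factors
whenever $\SNR$ is polynomial in $K$, and that in high dimension they are optimal only then.
\end{abstract}

\tableofcontents

\section{Introduction}
When a model is trained on data held by wireless devices, the stochastic gradients reach the
server through a noisy channel, and a natural measure of cost is the number of channel uses. If
several devices transmit at once, the channel adds their signals, which is just the operation
that the server needs. This observation has led to many schemes for \emph{over-the-air}
optimization (see, for instance, \cite{AG,SC}). The simplest are \emph{analog}: each device
transmits a linear function of its gradient.

Jha, Mayekar and Tyagi~\cite{JMT} asked for the best possible convergence rate in this setting,
and whether analog schemes attain it. For one client they proved that a slowdown by
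$\sqrt{d/\min\{d,\log(1+\SNR)\}}$ is unavoidable, that analog schemes match this bound only at
low $\SNR$, and that amplitude shift keying (ASK) comes close to it at high $\SNR$. Their ASK
analysis needs all $N$ symbols to be decoded correctly. The constellation must therefore become
coarser as $N$ grows, and at any fixed $\SNR$ the guarantee eventually lapses. Jha~\cite{Jha}
extended the study to $K$ clients on a multiple access channel. There the upper and lower bounds
differ by a further factor $\sqrt{\log K}$, among others.

We determine the rate up to universal constants. For a domain of diameter $D$ and gradient
estimates of mean square at most $B^2$, it is
\begin{equation}\label{e:rate}
\frac{DB}{\sqrt{KN}}\cdot\sqrt{\frac d\kappa},\qquad
\kappa:=\min\{d,\ \SNR,\ \Lambda\},\qquad \Lambda:=\frac{\log(K+1+\SNR)}{\log(K+1)}.
\end{equation}
For $K=1$, the minimum of \eqref{e:rate} and the trivial error $DB$ is the answer for all $d$,
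$N$ and $\SNR$. So the lower bound of~\cite{JMT} is tight. For general $K$, the lower bound holds
for all $N$, and we match it once $N$ is of order $(d^3/\kappa)\ln^4(2dK)$. Here it is the earlier
lower bound that has to move: the loss of $\log K$ is a property of the channel. In particular,
if the power of each client is fixed and $K$ grows, no code improves on analog transmission by
more than a constant factor.

Earlier lower bounds for these problems control the Fisher information, or a similar quantity,
by the mutual information across the channel \cite{ACST,ACMT,BO,JMT,Jha}. Lee, Barnes and
\"Ozg\"ur~\cite{LBO} did this for statistical estimation over the Gaussian multiple access
channel, and were also left with a logarithmic gap. We apply the inequality of Barnes and
\"Ozg\"ur~\cite{BO} to the partial sums of $j$ clients, for every $j\le K$. The different values
of $j$ are linked by the variance drop inequality of Hoeffding~\cite{Hoe}, familiar from the
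monotonicity of entropy in the central limit theorem \cite{ABBN,MB}. The resulting inequalities
telescope, and a harmonic sum produces the factor $\log K$.

Our code is assembled from known parts. Computing modular sums over the air goes back to Nazer
and Gastpar~\cite{NG}, and packing several sums into the digits of one ASK symbol is used
in~\cite{Jha}. Kashin representations \cite{Kas,LV} were used for mean estimation
in~\cite{CKO}, and the separation of gain from shape is used in \cite{MT,JMT}. Zhang and
Mou~\cite{ZM} make a noisy channel unbiased by post-processing its output. We add two steps. A
shared random multiplier makes decoding errors uniform, so that they can be corrected in
expectation. Random signs let the gain--shape method survive the superposition of several
clients.

In a different direction, $K$ clients reduce the variance of the gradient but not its size, and
for nonsmooth functions plain stochastic gradient descent does not benefit from this. Marsden,
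O'Carroll, Sidford and Zhang~\cite{MOSZ} use stochastic cutting planes to exploit a small
variance, but for general noise they lose a factor $d$ in the main term of the query complexity.
We avoid this loss by combining cuts with exponential weights.

Section~\ref{s:setup} describes the model and the earlier bounds. The results are stated in
Section~\ref{s:results} and proved in Section~\ref{s:proofs}. Section~\ref{s:conclusion} lists
what remains open.

\section{Problem formulation and preliminaries}\label{s:setup}
We use the model of \cite{JMT}, with $K$ clients as in~\cite{Jha}. The letters $c$ and $C$ denote
positive universal constants that may change from line to line, and $a\asymp b$ means
$cb\le a\le Cb$. Norms are Euclidean unless marked otherwise, $\log$ has base $2$, and entropies
are in nats.

\subsection{Functions and gradient oracles}
Let $\X\subset\R^d$ be compact and convex with diameter at most $D$, and let $f\colon\X\to\R$ be
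convex. When the server queries $x\in\X$, the clients receive fresh independent samples
$\hat g_1,\dots,\hat g_K$ from a distribution that depends only on $x$ and satisfies
\begin{equation}\label{e:oracle}
g(x):=\E\hat g_k\in\partial f(x),\qquad \E\|\hat g_k\|^2\le B^2 .
\end{equation}
Then $f$ is $B$-Lipschitz, it has a minimizer $x^*$, and $f(x)-f(x^*)\le DB$ on $\X$. Let $\cO$
be the class of all such functions and oracles. For comparison with~\cite{Jha}, we also consider,
for $0<s\le B$, the subclass $\cO_s$ in which $\E\|\hat g_k-g(x)\|^2\le s^2$. Note that
$\cO_B=\cO$.

\subsection{Codes and the Gaussian channel}
A code of length $\ell$ consists of maps $\varphi_1,\dots,\varphi_K$. Client $k$ transmits
$X_k=\varphi_k(\hat g_k,U)\in\R^\ell$, where $U$ is randomness shared by all parties, and it must
satisfy $\E\|X_k\|^2\le\ell P$ for every oracle in the class. The server observes
\[
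Y=\sum_{k=1}^K X_k+Z,\qquad Z\sim\cN(0,\sigma^2\mathbf I_\ell),
\]
with fresh noise for each query. We put $\SNR:=KP/\sigma^2$ and define $\kappa$ and $\Lambda$ by
\eqref{e:rate}. A code is \emph{analog} if $\varphi_k(\hat g,U)=\mathbf A_k(U)\hat g$ for some
$\ell\times d$ matrices $\mathbf A_k(U)$.

\subsection{Over-the-air optimization}
A protocol with $N$ channel uses chooses a code of length $\ell$, makes $T\le N/\ell$ adaptive
queries, and outputs $\hat x\in\X$. Its error is $\E f(\hat x)-f(x^*)$. Define
\[
\cE^*_s(N,K):=\sup_{\X}\ \inf_{\text{protocols}}\ \sup_{\cO_s}\ \big(\E f(\hat x)-f(x^*)\big),
\qquad \cE^*(N,K):=\cE^*_B(N,K).
\]
We write $\cE^*_{\rm analog}(N,K)$ when only analog codes are allowed. The quantity studied
in~\cite{JMT} is $\cE^*(N,1)$.

\subsection{Benchmarks from prior results}
For one client, \cite{JMT} gives
\begin{equation}\label{e:JMT}
\frac{cDB}{\sqrt N}\sqrt{\frac d{\min\{d,\log(1+\SNR)\}}}\ \le\ \cE^*(N,1)\ \le\
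\frac{CDB}{\sqrt N}\sqrt{\frac d{\min\big\{d,\log\big(1+\sqrt{4\SNR/\ln N}\big)\big\}}}.
\end{equation}
The lower bound is stated for $N\ge d/\log(1+\SNR)$. The upper bound assumes that
$\ln^*(d/3)\le7$ and that the logarithm in it is at least $6$, which forces $\SNR\ge c\ln N$.

For $K$ clients, smooth $f$ and $\|\hat g_k\|\le B$ almost surely, the lower and upper bounds of
\cite[Table~I]{Jha}, for large $K$ and $N$ and $\log(1+\SNR)\le 2d$, have orders
\begin{equation}\label{e:Jha}
\frac{Ds}{\sqrt{KN}}\sqrt{\frac d{\log(1+\SNR)}}
\qquad\text{and}\qquad
\frac{D\sqrt{Bs}}{\sqrt{KN}}\sqrt{\frac{d(\log K+\log\log N)}{\log(1+\SNR)}} .
\end{equation}
The upper bound assumes $K\ge B^2d/s^2$ and an $\SNR$ of order at least $K$.

\section{Main results}\label{s:results}
Since $1\le\Lambda\le\log(2+\SNR)$, considering $\SNR\le1$ and $\SNR\ge1$ separately gives
\begin{equation}\label{e:kappa}
\kappa\asymp\min\{1,\SNR\}\cdot\min\{d,\Lambda\},
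\qquad\text{and}\qquad
\kappa\asymp\min\{d,\log(1+\SNR)\}\ \text{ if }K=1 .
\end{equation}

\subsection{A lower bound for any number of clients}
\begin{thm}\label{t:LB}
For all $d,K,N$, all $\SNR>0$ and all $0<s\le B$,
\[
\cE^*_s(N,K)\ge\frac{Ds}{32}\min\bigg\{1,\sqrt{\frac d{KN\kappa}}\bigg\}.
\]
The bound already holds for linear functions and oracles with $\|\hat g_k\|=s$ almost surely. It
remains true if the encoders may depend on the channel outputs of earlier queries, and if the
power constraint holds only on average over clients and queries.
\end{thm}
The difficult instances belong to the class considered in~\cite{Jha}. When $\SNR\ge K$ and
$d\ge\log(1+\SNR)$, the theorem improves the lower bound in \eqref{e:Jha} by a factor of order
$\sqrt{\log(K+1)}$.

\subsection{Performance and limitations of analog schemes}
\begin{thm}\label{t:analog}
If $N\ge Cd^3\ln^4(2dK)/\min\{1,\SNR\}$, then
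\[
\cE^*_{\rm analog}(N,K)\asymp\frac{DB}{\sqrt{KN}}\sqrt{\frac d{\min\{1,\SNR\}}}.
\]
\end{thm}
This rate appears in \cite{JMT} for $K=1$ and in \cite{Jha} for smooth functions. We include the
short proof for our class because of what it gives when combined with Theorem~\ref{t:LB}. By
\eqref{e:kappa}, if $\SNR\le(K+1)^a$ with $a\ge1$, then analog codes are optimal among
\emph{all} codes up to a factor $C\sqrt a$.

\subsection{Optimality of modular ASK}
We now match Theorem~\ref{t:LB}, beginning with the problem posed in~\cite{JMT}.
\begin{thm}\label{t:one}
For all $d$, $N$ and $\SNR>0$,
\[
\cE^*(N,1)\asymp DB\min\bigg\{1,\sqrt{\frac d{N\min\{d,\log(1+\SNR)\}}}\bigg\}.
\]
The upper bound is attained by projected stochastic gradient descent with a code that does not
depend on $N$.
\end{thm}
The same code is optimal for any number of clients.
\begin{thm}\label{t:many}
For all $d$, $K$ and $\SNR>0$, and for $N\ge C(d^3/\kappa)\ln^4(2dK)$,
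\[
\cE^*(N,K)\asymp\frac{DB}{\sqrt{KN}}\sqrt{\frac d\kappa}.
\]
More generally, $\cE^*_s(N,K)\asymp Ds\sqrt{d/(KN\kappa)}$ for the same $N$, provided that
\begin{equation}\label{e:range}
B^2/s^2\le\min\{K,\max\{1,\SNR\}\}.
\end{equation}
If \eqref{e:range} holds, $f$ is $L$-smooth and $g=\nabla f$, then for every $N\ge Cd/\kappa$
some protocol has error at most
\[
C\bigg(\frac{Ds}{\sqrt{KN}}\sqrt{\frac d\kappa}+\frac{LD^2d}{N\kappa}\bigg).
\]
\end{thm}
Compared with the upper bound in \eqref{e:Jha}, this removes the term $\log\log N$ and the factor
$\sqrt{B/s}$. It also dispenses with smoothness and with almost sure boundedness.
Theorems~\ref{t:analog} and~\ref{t:many} answer the question in our title: for $N$ as in
Theorem~\ref{t:analog},
\[
\frac{\cE^*_{\rm analog}(N,K)}{\cE^*(N,K)}\asymp
\sqrt{\min\Big\{d,\ \frac{\log(K+1+\SNR)}{\log(K+1)}\Big\}} .
\]

\begin{rem}
For large $K$, some lower limit on $N$ is necessary. Take $\X=[0,D]$ and $f(x)=B|x-a|$, with $a$
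uniform and an exact oracle. Each query reveals one bit about $a$, so the error is at least
$cDB2^{-N}$ however large $K$ is. We do not claim that our threshold is the smallest possible.
\end{rem}

\section{Proofs}\label{s:proofs}
The lower bounds occupy Sections~\ref{s:method}--\ref{s:ALB}, and the upper bounds the rest of
the section.

\subsection{The method for the lower bounds}\label{s:method}
Let $\X=\{x:\|x\|_\infty\le D/(2\sqrt d)\}$ and $\beta>0$. For $\theta\in[-\frac12,\frac12]^d$
put $f_\theta(x)=-\beta\ip\theta x/\sqrt d$. In query $t$, client $k$ receives
$-\beta V_{k,t}/\sqrt d$, where the $V_{k,t}$ are independent with mean $\theta$. They will be
either uniformly of product form on $\{-1,1\}^d$ or Gaussian with identity covariance. Let
$S_{k,t}$ be the score of $V_{k,t}$, that is, the gradient in $\theta$ of its log-likelihood. Put
$S_t=\sum_kS_{k,t}$. We let $U$ include all the randomness of the protocol, and we write
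$Y^t=(Y_1,\dots,Y_t)$.

The trace of the Fisher information in the transcript is
$\cJ(\theta):=\E\|\E[\sum_tS_t\mid U,Y^T]\|^2$. Given $(U,Y^t)$, the later outputs are
independent of $S_t$, so $\E[S_t\mid U,Y^T]=\E[S_t\mid U,Y^t]$. These vectors are martingale
differences, because $S_t$ has mean zero and is independent of $(U,Y^{t-1})$. Hence
\begin{equation}\label{e:chain}
\cJ(\theta)=\sum_{t=1}^T\E\big\|\E[S_t\mid U,Y^t]\big\|^2 .
\end{equation}
The next lemma is a variant of the van Trees inequality.

\begin{lem}\label{l:vT}
If $\cJ(\theta)\le4KN\rho$ for all $\theta$, then the error of the protocol is at least
$\frac{D\beta}{32}\min\{1,\sqrt{d/(KN\rho)}\}$ for some $\theta$.
\end{lem}
\begin{proof}
Write $\hat x=Du/(2\sqrt d)$ with $u\in[-1,1]^d$, and let $m(\theta)=\E_\theta u$. The error at
$\theta$ is $\frac{D\beta}{2d}\sum_i(|\theta_i|-\theta_im_i(\theta))$. Differentiating the
likelihood gives $\partial_im_i=\E[u_i\sum_tS_t(i)]$. Since $u$ is a function of $(U,Y^T)$ and
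$|u_i|\le1$, the Cauchy--Schwarz inequality gives
$\sum_i|\partial_im_i|\le\sqrt{d\cJ(\theta)}\le2\sqrt{dKN\rho}$.

Let $\theta$ be uniform on $[-\delta,\delta]^d$. Then $\E|\theta_i|=\delta/2$, and integration by
parts gives
\[
\E[\theta_im_i]=\E\Big[\frac{\delta^2-\theta_i^2}2\,\partial_im_i\Big]
\le\frac{\delta^2}2\,\E|\partial_im_i| .
\]
So the average error is at least $\frac{D\beta\delta}4\big(1-2\delta\sqrt{KN\rho/d}\big)$. Take
$\delta=\frac14\min\{1,\sqrt{d/(KN\rho)}\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:LB}}
\paragraph{The Fisher information in a sum.}
Call a random vector $S$ $\nu$-sub-Gaussian if $\E e^{\ip uS}\le e^{\nu\|u\|^2/2}$ for all $u$.
For such $S$ and any random variable $Y$,
\begin{equation}\label{e:BO}
\E\|\E[S\mid Y]\|^2\le2\nu\,I(S\wedge Y),
\end{equation}
where $I$ denotes mutual information. This is the inequality of~\cite{BO}. To prove it, note that
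the Donsker--Varadhan formula gives
$\ip u{\E[S\mid Y=y]}\le\mathrm{KL}(P_{S|Y=y}\|P_S)+\nu\|u\|^2/2$. Take $u=\E[S\mid Y=y]/\nu$ and
average over $y$.

The third bound in the following lemma is the new one. Let $H_K=\sum_{j=1}^K1/j$.

\begin{lem}\label{l:fisher}
Let $(S_k,X_k)\in\R^d\times\R^\ell$, $k\in[K]$, be independent pairs in which each $S_k$ is
$\nu$-sub-Gaussian and $\sum_k\E\|X_k\|^2=\ell\sigma^2\gamma<\infty$. Let $Y=\sum_kX_k+Z$, with
$Z\sim\cN(0,\sigma^2\mathbf I_\ell)$ independent of the pairs. Then
\[
J:=\E\Big\|\E\Big[\sum_kS_k\,\Big|\,Y\Big]\Big\|^2
\le\nu K\min\Big\{d,\ \ell\ln(1+\gamma),\ \ell\,\frac{\ln(K(1+\gamma))}{H_K}\Big\}.
\]
\end{lem}
\begin{proof}
The sum $S=\sum_kS_k$ is $\nu K$-sub-Gaussian, so $J\le\E\|S\|^2\le\nu Kd$. By independence the
covariance of $Y$ has trace at most $\ell\sigma^2(1+\gamma)$, so its differential entropy
satisfies
\begin{equation}\label{e:hY}
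h(Y)\le\tfrac\ell2\ln\big(2\pi e\sigma^2(1+\gamma)\big).
\end{equation}
Thus $I(S\wedge Y)\le h(Y)-h(Z)\le\frac\ell2\ln(1+\gamma)$, and \eqref{e:BO} gives the second
bound.

For the third bound, write $Z=\sum_kZ_k$ with independent
$Z_k\sim\cN(0,\frac{\sigma^2}K\mathbf I_\ell)$, and put $W_k=X_k+Z_k$. For nonempty
$A\subseteq[K]$ define
\[
Y_A=\sum_{k\in A}W_k,\qquad S_A=\sum_{k\in A}S_k,\qquad\rho_A=\E[S_A\mid Y_A].
\]
For $j\in[K]$ let $J_j=\avg_{|A|=j}\E\|\rho_A\|^2$ and $h_j=\avg_{|A|=j}h(Y_A)$, and put
$h_0=h(Z_1)$. All these entropies are finite. We claim that
\begin{equation}\label{e:two}
J\le\frac Kj\,J_j\qquad\text{and}\qquad J_j\le2\nu j^2(h_j-h_{j-1}).
\end{equation}

The pair $(S_A,Y_A)$ is independent of $Y-Y_A$, so $\E[S_A\mid Y]=\E[\rho_A\mid Y]$. Since
$S=\frac Kj\avg_{|A|=j}S_A$, Jensen's inequality gives
$J\le\frac{K^2}{j^2}\E\|\avg_A\rho_A\|^2$. Each $\rho_A$ is a mean-zero function of
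$(W_k)_{k\in A}$. Let $\rho_A=\sum_{\emptyset\ne G\subseteq A}\rho_{A,G}$ be its Hoeffding
decomposition, and put $\rho_{A,G}=0$ if $G\not\subseteq A$. Components with different sets $G$
are orthogonal, and a nonempty $G$ lies in at most a fraction $j/K$ of the sets $A$. By the
Cauchy--Schwarz inequality,
\[
\E\Big\|\avg_A\rho_A\Big\|^2=\sum_G\E\Big\|\avg_A\rho_{A,G}\Big\|^2
\le\frac jK\sum_G\avg_A\E\|\rho_{A,G}\|^2=\frac jK\,J_j .
\]
This is the variance drop inequality \cite{Hoe,MB}, and it proves the first claim.

For the second claim, the Cauchy--Schwarz inequality and \eqref{e:BO} give
\[
\E\|\rho_A\|^2\le j\sum_{k\in A}\E\|\E[S_k\mid Y_A]\|^2\le2\nu j\sum_{k\in A}I(S_k\wedge Y_A).
\]
If $j\ge2$, then $I(S_k\wedge Y_A)\le I(W_k\wedge Y_A)=h(Y_A)-h(Y_{A\setminus\{k\}})$. If
$A=\{k\}$, then $I(S_k\wedge Y_A)\le I(X_k\wedge W_k)=h(Y_A)-h_0$. Averaging over $A$ proves the
second claim.

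By \eqref{e:two}, $J/j\le2\nu K(h_j-h_{j-1})$. Summing over $j$ and using \eqref{e:hY}, we get
\[
H_K\,J\le2\nu K\big(h(Y)-h(Z_1)\big)\le\nu K\ell\ln\big(K(1+\gamma)\big).\qedhere
\]
\end{proof}

\paragraph{A difficult oracle.}
Take $\beta=s$, and let $V_{k,t}\in\{-1,1\}^d$ have independent coordinates with means
$\theta_i$. The oracle output has norm $s$, so the instance lies in $\cO_s$. The coordinates
$(V_{k,t}(i)-\theta_i)/(1-\theta_i^2)$ of the score are independent and centered, and each lies
in an interval of length at most $8/3$. By Hoeffding's lemma, $S_{k,t}$ is $2$-sub-Gaussian.

\paragraph{Bounding the information.}
Let $\kappa(\gamma)$ denote $\kappa$ with $\gamma$ in place of $\SNR$. It is concave and
nondecreasing. Since $H_K\ge\ln(K+1)$ and $K(1+\gamma)\le(K+1+\gamma)^2$, Lemma~\ref{l:fisher}
with $\nu=2$ gives $J\le4K\ell\kappa(\gamma)$.

Given $(U,Y^{t-1})$, the pairs formed by the score and the codeword of each client in query $t$
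are independent. Let $\ell\sigma^2\gamma_t$ be the conditional expectation of the total energy of
these codewords. The power constraint gives $\frac1T\sum_t\E\gamma_t\le\SNR$. By
\eqref{e:chain} and Jensen's inequality,
\[
\cJ(\theta)\le4K\ell\sum_{t=1}^T\E\kappa(\gamma_t)\le4K\ell T\kappa(\SNR)\le4KN\kappa .
\]
Lemma~\ref{l:vT} completes the proof.\qed

\subsection{Proof of the lower bound in Theorem~\ref{t:analog}}\label{s:ALB}
If $\SNR\le1$, then $\kappa=\SNR$ and Theorem~\ref{t:LB} applies. Otherwise we follow~\cite{JMT}
and use a Gaussian oracle. Take $\beta=B/\sqrt2$ and $V_{k,t}\sim\cN(\theta,\mathbf I_d)$, so
that \eqref{e:oracle} holds. Given $(U,Y^{t-1})$, the vectors $S_t\sim\cN(0,K\mathbf I_d)$ and
$Y_t\in\R^\ell$ are jointly Gaussian. The conditional mean of $S_t$ given $Y_t$ therefore has a
covariance matrix of rank at most $\ell$ that is dominated by $K\mathbf I_d$. By \eqref{e:chain},
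$\cJ(\theta)\le K\ell T\le KN$. Apply Lemma~\ref{l:vT} with $\rho=1$.\qed

\subsection{General convergence bounds}
Call a code \emph{$v$-accurate} if it has a decoder whose output $\psi$ satisfies $\E\psi=g(x)$
and $\E\|\psi-g(x)\|^2\le v^2$ for every query $x$. Used with fresh shared randomness, such a
code gives the server an ordinary stochastic oracle, at a cost of $\ell$ channel uses per query.

\begin{lem}\label{l:opt}
Suppose that an oracle returns fresh samples with mean $g(x)\in\partial f(x)$, where
$\|g(x)\|\le B$, and with variance at most $v^2$. With $T$ queries one can achieve expected error
at most
\begin{itemize}
\item[(a)] $D\sqrt{B^2+v^2}/\sqrt T$;
\item[(b)] $C(Dv/\sqrt T+LD^2/T)$, if $f$ is $L$-smooth and $g=\nabla f$;
\item[(c)] $CDv/\sqrt T$, if $T\ge Cd^2\ln^4\Gamma$, where $\Gamma:=2+B\sqrt T/v$.
\end{itemize}
\end{lem}
Parts (a) and (b) are the standard bounds for projected stochastic gradient descent
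\cite[Theorems~6.1 and~6.3]{Bub}. We prove (c). The algorithm keeps a log-concave density and
queries its mean. If the gradient is small relative to the spread of the density, it makes an
exponential weights update. If the gradient is large, an occasional accurate estimate removes a
constant fraction of the mass, as in the center of gravity method.

\begin{proof}[Proof of (c)]
Rescale so that $D=1$. We take densities with respect to Lebesgue measure on the affine hull of
$\X$.

\emph{Two facts about log-concave laws.}
Let $p(x)\propto\exp(-\frac\lambda2\|x-x_0\|^2-\phi(x))$ on $\X$, with $\phi$ convex, and let
$\bar x$ be its mean. The Brascamp--Lieb inequality~\cite{BL} gives the first of the bounds
\begin{equation}\label{e:BL}
\Var_p\ip hx\le\|h\|^2/\lambda,\qquad \ln\E_pe^{\ip h{x-\bar x}}\le\|h\|^2/(2\lambda).
\end{equation}
The second follows by applying the first to the exponential tilts of $p$ and integrating twice.
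Next, linear functions of $x\sim p$ are log-concave, and a log-concave real variable $\xi$ with
mean $0$ and variance $1$ satisfies $\Prob(|\xi|>u)\le e^{1-u}$ \cite[Section~5]{LoV}. Hence, for
a universal $c_0\in(0,1)$,
\begin{equation}\label{e:lc}
\ln\E e^{u\xi}\le u^2\quad\text{for }|u|\le c_0,\qquad \ln\E e^{-\xi_+}\le-c_0 .
\end{equation}
The first bound follows from Taylor's formula. For the second, H\"older's inequality gives
$\E\xi_+=\frac12\E|\xi|\ge\frac12(\E\xi^4)^{-1/2}\ge c$. As $\E\xi_+^2\le1$, the Paley--Zygmund
inequality shows that $\xi_+\ge c$ with probability at least $c$.

\emph{One run.}
Let $\lambda=d\ln\Gamma$. For an integer $n$ with $C_1\lambda^2\le n\le T$, where $C_1$ is a
large universal constant, put
\[
b=\lceil\sqrt n\rceil,\qquad\tau=\frac{4v}{\sqrt\lambda},\qquad\eta=\frac\lambda{v\sqrt n}.
\]
Fix $x_0\in\X$ and start with $p_1\propto e^{-\lambda\|x-x_0\|^2/2}$ on $\X$. In step $t\le n$,
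let $x_t$ be the mean of $p_t$, and define the seminorm $\|h\|_t^2=\Var_{p_t}\ip hx$. All samples
in this step are drawn at $x_t$. Toss a coin to choose one of the following.
\begin{itemize}
\item With probability $1-1/b$, draw two samples $h,h'$. If $\|h\|_t\le\tau$, set $a_t=1$ and
$\phi_t(x)=\eta\ip{h'}{x-x_t}$.
\item With probability $1/b$, let $\bar h$ be the average of $b$ samples. If
$\|\bar h\|_t\ge\tau/4$, set $\chi_t=1$ and $\phi_t(x)=\ip{\bar h}{x-x_t}_+/\|\bar h\|_t$.
\end{itemize}
Whichever of $a_t$, $\chi_t$ and $\phi_t$ have not been set are zero. Let
$p_{t+1}\propto p_te^{-\phi_t}$. Every $\phi_t$ is convex, so \eqref{e:BL} applies to every
$p_t$. In particular, $\|h\|_t\le\|h\|/\sqrt\lambda$.

\emph{The potential.}
Let $\mu$ be uniform on $\X^*=x^*+(\X-x^*)/\Gamma$, and put $\Phi_t=\mathrm{KL}(\mu\|p_t)\ge0$.
Then $\Phi_1\le d\ln\Gamma+\lambda/2=3\lambda/2$, and
\[
\Phi_{t+1}-\Phi_t=\ln\E_{p_t}e^{-\phi_t}+\E_\mu\phi_t .
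\]
Write $\Delta_t=f(x_t)-f(x^*)$. For $y\in\X^*$, convexity gives
\begin{equation}\label{e:comp}
\ip{g(x_t)}{y-x_t}\le-\Delta_t+B/\Gamma\le-\Delta_t+v/\sqrt n .
\end{equation}

Consider a step of the first kind. We have $2\eta\tau=8\sqrt{\lambda/n}\le c_0$. If $a_t=1$,
write $h'=h+(h'-h)$ and use the Cauchy--Schwarz inequality, then \eqref{e:lc} for the first
factor and \eqref{e:BL} for the second. This gives
\[
\ln\E_{p_t}e^{-\phi_t}\le2\eta^2\tau^2+\eta^2\|h'-h\|^2/\lambda .
\]
The right side has expectation at most $32\lambda/n+2\lambda/n$. Since $h'$ is independent of
$a_t$, \eqref{e:comp} bounds the expectation of $\E_\mu\phi_t$ by
$-\eta\Delta_t\E a_t+\lambda/n$. So, given the past and the coin, the expected increment of the
potential is at most $-\eta\Delta_t\E a_t+35\lambda/n$.

Consider a step of the second kind, and put $\zeta=v/\sqrt n+\|\bar h-g(x_t)\|$, so that
$\E\zeta^2\le4v^2/b$. If $\chi_t=1$, then $\ln\E_{p_t}e^{-\phi_t}\le-c_0$ by \eqref{e:lc}. Also,
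by \eqref{e:comp}, on $\X^*$ we have
\[
\phi_t\le\frac{\zeta\sqrt\lambda}v\le\frac{c_0}2+\frac{\lambda\zeta^2}{2c_0v^2}.
\]
So the expected increment is at most $-\frac{c_0}2\E\chi_t+2\lambda/(c_0b)$. Such a step has
probability $1/b$, and $b^2\ge n$. Summing over $t$ and using $\Phi_{n+1}\ge0$, we obtain
\begin{equation}\label{e:pot}
\eta\,\E\sum_ta_t\Delta_t+\frac{c_0}2\,\E\sum_t\chi_t\le C_0\lambda,\qquad C_0:=37+2/c_0 .
\end{equation}

\emph{A run succeeds with probability at least $1/2$.}
Call step $t$ \emph{steep} if $\|g(x_t)\|_t>\tau/2$. By Chebyshev's inequality,
$\|\bar h-g(x_t)\|_t\le\tau/4$ except with probability $1/b$, and $\|h-g(x_t)\|_t\le\tau/2$
except with probability $1/4$. A steep step therefore has $\chi_t=1$ with conditional probability
at least $1/(2b)$. By \eqref{e:pot}, the expected number of steep steps is at most
$4C_0b\lambda/c_0$. If $C_1$ is large, this is at most $n/100$, and also $b\ge25$. A step that is
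not steep has $a_t=0$ with conditional probability at most $1/b+1/4$. Hence
$\E\sum_t(1-a_t)\le0.3n$. The expected number of queries is at most $3n$.

Declare the run \emph{successful} if it needs at most $18n$ queries and $\sum_ta_t\ge n/10$. We
abort it rather than exceed $18n$ queries. By Markov's inequality it fails with probability at
most $1/6+1/3=1/2$. A successful run outputs the average $\hat x$ of the points $x_t$ with
$a_t=1$. By convexity and \eqref{e:pot},
\[
\E\big[\mathbf 1_{\rm success}\,(f(\hat x)-f(x^*))\big]\le\frac{10}n\cdot\frac{C_0\lambda}\eta
=\frac{10C_0v}{\sqrt n}.
\]

\emph{Repetition.}
Make $j^*=\lceil\log\Gamma\rceil$ independent runs, the $j$th with
$n_j=\lfloor T/(36j^2)\rfloor$. They use at most $T$ queries in total, and the hypothesis on $T$
ensures that $n_j\ge C_1\lambda^2$. Return the output of the first successful run, or $x_0$ if
there is none. The expected error is at most
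\[
\sum_{j=1}^{j^*}2^{1-j}\,\frac{10C_0v}{\sqrt{n_j}}+2^{-j^*}B\le\frac{Cv}{\sqrt T}.\qedhere
\]
\end{proof}

We will use (c) when $B/v\le K$. Then $\ln\Gamma\le\ln(3dK)+\frac12\ln(T/d^2)$, so its hypothesis
follows from
\begin{equation}\label{e:T}
T\ge Cd^2\ln^4(2dK).
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{t:analog}}\label{s:AUB}
We use scaled transmission \cite{SC,JMT} with repetition, and analyze it on $\cO_s$ under
\eqref{e:range}. Each client sends $\sqrt{Pd}\,\hat g_k/B$ a total of $r=\lceil1/\SNR\rceil$
times. This meets the power constraint, and the length is $\ell=rd\le2d/\min\{1,\SNR\}$. The
server averages the $r$ outputs and multiplies by $B/(K\sqrt{Pd})$. The result is unbiased, with
variance at most
\[
\frac{s^2}K+\frac{B^2}{Kr\,\SNR}\le\frac{2s^2}K .
\]
Now take $s=B$ and apply Lemma~\ref{l:opt}(c) with $v^2=2B^2/K$ and
$T=\lfloor N/\ell\rfloor$.\qed

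\subsection{An unbiased code of optimal length}
\begin{lem}\label{l:code}
Under \eqref{e:range}, there is a code for $\cO_s$ of length $\ell\le Cd/\kappa$ that is
$v$-accurate with $v^2=40s^2/K$.
\end{lem}
We use Kashin's theorem in the following form \cite{Kas,LV}. There is a universal $c_*\ge1$ such
that, for every $d$, some $d\times2d$ matrix $\mathbf F$ with orthonormal rows has this property:
every $z\in\R^d$ equals $\mathbf Fa$ for some $a$ with $\|a\|_\infty\le c_*\|z\|/\sqrt d$. We take
the shortest such $a$. Put
\[
Q=\lceil2c_*K\rceil,\qquad q=2KQ+1,\qquad m=\big\lfloor\tfrac16\log_q\SNR\big\rfloor ,
\]
and note that $K+1\le q\le(K+1)^C$.

If $\SNR<q^6$, then $\Lambda\le C$, so $\kappa\le C\min\{1,\SNR\}$ and the code of
Section~\ref{s:AUB} proves the lemma. From now on let $\SNR\ge q^6$. Then $m\ge1$ and
$m\ge\frac1{12}\log_q\SNR\ge c\Lambda\ge c\kappa$. We build the code in three stages.

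\paragraph{1. Adding integers by modular ASK.}
Suppose that client $k$ holds $n_k\in\{-Q,\dots,Q\}^m$. We claim that one channel use, with peak
power at most $P$, gives an unbiased estimate of $n=\sum_kn_k$ in which each coordinate has
variance at most $2$.

Let $w_k=\sum_{j=1}^mq^{j-1}n_k(j)$ and $w=\sum_kw_k$. Since $|n(j)|\le(q-1)/2$, the balanced
base-$q$ digits of $w$ are $n(1),\dots,n(m)$. Choose a prime $M$ with $q^m<M<2q^m$, and identify
$\Z_M$ with the integers in $(-M/2,M/2)$. For $y\in\Z_M$, let $\mathrm{dig}(y)\in\Z^m$ be the
vector of balanced digits of $y$ if $|y|\le(q^m-1)/2$, and let it be $0$ otherwise. This function
is odd, so $\sum_y\mathrm{dig}(y)=0$.

Using shared randomness, draw $\xi$ uniformly from $\Z_M\setminus\{0\}$. Client $k$ sends
$\Delta\cdot(\xi w_k\bmod M)$, where $\Delta=2\sqrt P/M$. The server rounds $Y/\Delta$ to the
nearest integer and multiplies by $\xi^{-1}$ in $\Z_M$. It obtains
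\[
\hat w=w+\xi^{-1}E,\qquad E=\mathrm{round}(Z/\Delta)\bmod M .
\]
The probability $\varepsilon=\Prob(E\ne0)$ is known to the server and does not depend on the
inputs. By Chebyshev's inequality,
\[
\varepsilon\le\frac{4\sigma^2}{\Delta^2}=\frac{KM^2}{\SNR}\le4Kq^{-4m}\le q^{-2}.
\]
Given $E\ne0$, the residue $\hat w$ is uniform on $\Z_M\setminus\{w\}$. Therefore
\[
\E\,\mathrm{dig}(\hat w)=(1-\varepsilon)n-\frac\varepsilon{M-1}\,n=\omega n,\qquad
\omega:=1-\frac{\varepsilon M}{M-1}\ge\frac56 .
\]
The estimate $\mathrm{dig}(\hat w)/\omega$ is unbiased. A wrong digit is off by less than $q$, so
each coordinate has variance at most $\varepsilon q^2/\omega^2\le2$.

\paragraph{2. Adding bounded vectors.}
Let $\delta>0$, and suppose that client $k$ holds $z_k\in\R^d$ with $\|z_k\|\le2K\delta$. We
claim that $\lceil2d/m\rceil$ channel uses give an estimate $\hat z$ with
\begin{equation}\label{e:bounded}
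\E\hat z=\sum_kz_k,\qquad\E\Big\|\hat z-\sum_kz_k\Big\|^2\le5K\delta^2 .
\end{equation}
Write $z_k=\mathbf Fa_k$ by Kashin's theorem. The coordinates of $a_k\sqrt d/\delta$ lie in
$[-Q,Q]$. Round each of them to a neighboring integer, independently and without bias, which adds
variance at most $1/4$. Send these integers in groups of $m$ by stage~1. If $\hat n\in\R^{2d}$ is
the resulting estimate of their sum, put $\hat z=\delta\mathbf F\hat n/\sqrt d$. This is
unbiased. Since $\mathbf F$ has operator norm $1$, its variance is at most
$\frac{\delta^2}d\cdot2d\,(K/4+2)\le5K\delta^2$.

\paragraph{3. Adding unbounded gradients.}
Call client $k$ \emph{large} if $\|\hat g_k\|>2\sqrt KB$. Let $\epsilon_1,\dots,\epsilon_K$ be
independent uniform signs, and define a body, a gain and a shape by
\[
(z_k,r_k,u_k)=
\begin{cases}
\big(0,\ \epsilon_k\|\hat g_k\|,\ \epsilon_k\hat g_k/\|\hat g_k\|\big)&\text{if $k$ is large},\\
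(\hat g_k,\ 0,\ 0)&\text{otherwise.}
\end{cases}
\]
Then $\hat g_k=z_k+r_ku_k$. Let $z,r,u$ be the sums of the three components over $k$. They are
estimated in separate channel uses, with independent randomness.
\begin{itemize}
\item The bodies are sent by stage~2 with $\delta=s$. This is allowed because
$2\sqrt KB\le2Ks$ by \eqref{e:range}. The estimate $\hat z$ has variance at most $5Ks^2$.
\item The shapes are sent by stage~2 with $\delta=1/\sqrt K$. The estimate $\hat u$ has variance
at most $5$.
\item For the gains, client $k$ sends $\sqrt P\,r_k/B$ in one channel use, which has average
power at most $P$. The estimate $\hat r=BY/\sqrt P$ has variance $KB^2/\SNR\le Ks^2$.
\end{itemize}
Given the gradients and the signs, these three estimates are independent and unbiased, and the
stated variances are conditional ones. The decoder outputs
\[
\psi=(\hat z+\hat r\hat u)/K .
\]
The length of the code is $2\lceil2d/m\rceil+1\le Cd/\kappa$.

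\paragraph{4. Analysis.}
Given the gradients and the signs, $\hat r\hat u$ has mean $ru=\sum_{k,l}r_ku_l$. The terms with
$k\ne l$ vanish on averaging over the signs. Hence
$\E[\psi\mid\hat g_1,\dots,\hat g_K]=\frac1K\sum_k\hat g_k$, and $\psi$ is unbiased.

Let $\alpha=\E r^2=\sum_k\E r_k^2$ and $\beta=\E\|u\|^2=\sum_k\Prob(k\text{ is large})$. Markov's
inequality gives $\beta\le1/4$. If $k$ is large, then $\|g(x)\|\le B\le\|\hat g_k\|/2$, so
$|r_k|\le2\|\hat g_k-g(x)\|$. Hence $\alpha\le4Ks^2$. The pairs $(r_k,u_k)$ are independent and
symmetric, so only terms with paired indices survive in the expansion of $\E[r^2\|u\|^2]$. Thus
\begin{align*}
\E[r^2\|u\|^2]
&=\sum_k\E r_k^2+\sum_{k\ne l}\E r_k^2\,\E\|u_l\|^2+2\sum_{k\ne l}\ip{\E r_ku_k}{\E r_lu_l}\\
&\le\alpha+3\alpha\beta\le7Ks^2,
\end{align*}
where we used $\sum_k\|\E r_ku_k\|\le\sqrt{\alpha\beta}$. It follows that
\[
\E\|\hat r\hat u\|^2\le\E\big[(r^2+Ks^2)(\|u\|^2+5)\big]
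\le\big(7+20+\tfrac{21}4\big)Ks^2\le33Ks^2 .
\]
Given the gradients, $\hat z$ and $\hat r\hat u$ are independent. By the law of total variance,
\[
K^2\,\E\|\psi-g(x)\|^2\le Ks^2+5Ks^2+33Ks^2\le40Ks^2 .
\]
This proves Lemma~\ref{l:code}.\qed

\subsection{Proofs of Theorems~\ref{t:one} and~\ref{t:many}}
The lower bounds follow from Theorem~\ref{t:LB} and \eqref{e:kappa}. Condition \eqref{e:range}
always holds when $s=B$. Use the code of Lemma~\ref{l:code} with $T=\lfloor N/\ell\rfloor$
queries. If $N\ge\ell$, then $T\ge cN\kappa/d$.

For Theorem~\ref{t:one}, take $K=1$ and $s=B$. If $N\ge\ell$, Lemma~\ref{l:opt}(a) gives error at
most $CDB\sqrt{d/(N\kappa)}$. If $N<\ell$, then $d/(N\kappa)\ge c$. In both cases the error is
also at most $DB$, and \eqref{e:kappa} gives the stated form.

For Theorem~\ref{t:many}, we have $v=\sqrt{40}\,s/\sqrt K$, so $B/v\le K$ by \eqref{e:range}. The
hypothesis on $N$ implies \eqref{e:T}, and Lemma~\ref{l:opt}(c) gives error at most
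$CDs\sqrt{d/(KN\kappa)}$. The bound for smooth functions follows in the same way from
Lemma~\ref{l:opt}(b).\qed

\section{Concluding remarks}\label{s:conclusion}
Theorem~\ref{t:one} settles the single-client problem up to constants, and Theorem~\ref{t:many}
does the same for any number of clients once $N$ is large enough. For $\SNR\ge K$, one channel
use carries about $\log\SNR/\log(K+1)$ coordinates of the average gradient, and
Theorem~\ref{t:LB} shows that no code does better. Digital coding thus gains more than a constant
factor only when $\SNR$ is superpolynomial in $K$.

We have not determined the rate for large $K$ below the threshold on $N$. Lemma~\ref{l:opt}(c)
reaches error $\epsilon$ with $O(D^2v^2/\epsilon^2)+\tilde O(d^2)$ queries, where $\tilde O$ hides
logarithmic factors. Whether $d^2$ can be replaced by $d$ is Open Problem~1 of~\cite{MOSZ}, and a
positive answer would lower our threshold. We also make no claim about the running time of that
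algorithm, which computes moments of log-concave densities.

Finally, our upper bound for $\cO_s$ does not cover variances smaller than \eqref{e:range}
allows, and our converse uses the conditional independence of the clients' codewords. It would be
interesting to know whether feedback during the transmission of a single gradient can recover the
factor $\log K$.

\end{document}
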